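\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\title{A short proof of the Dinh--Sibony theorem\\ on polynomial-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Dinh and Sibony.

{\it Let $V$ be a connected Stein manifold, $U\Subset V$ an open set, and $f:U\to V$ a proper holomorphic map of degree $d_t\geq2$. The compact set $\K=\bigcap_n f^{-n}(V)$ carries a probability measure $\mu$ such that:
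\begin{enumerate}
\item[\rm 1.] $\mu$ is invariant and K-mixing, and $h_\mu(f)=h_{\rm top}(f|_\K)=\log d_t$.
\item[\rm 2.] $\int\log J\dd\mu\geq\log d_t$, where $J$ is the Jacobian of $f$ for any volume form.
\item[\rm 3.] $d_t^{-n}(f^n)^*\nu\to\mu$ whenever the probability measure $\nu$ charges no pluripolar set.
\item[\rm 4.] Suppose that $\mu$ is PLB, that is, integrates all p.s.h.\ functions on $V$. Then:
\begin{enumerate}
\item[\rm (a)] its Lyapounov exponents are strictly positive;
\item[\rm (b)] it is exponentially mixing;
\item[\rm (c)] there is a proper analytic subset $\E_0$ of $V$ such that $d_t^{-n}(f^n)^*\delta_a\to\mu$ if and only if $a$ is not in the forward orbit of $\E_0$;
\item[\rm (d)] the repelling periodic points equidistribute towards $\mu$.
\end{enumerate}
\end{enumerate}
The PLB property persists under small perturbations of $f$.}

In the 2002 preprint, 4(c) asserts that the exceptional points themselves lie in a proper analytic set. We show by an example that this is false. The form above is the one Dinh and Sibony adopted later.
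\end{abstract}

\noindent{\bf Keywords:} polynomial-like map, equilibrium measure, entropy, Lyapounov exponent, exceptional set.\\
{\bf Mathematics Subject Classification:} 37F80, 32H50, 32U05.

\section{Introduction}

Douady and Hubbard \cite{DH} introduced polynomial-like maps in one variable and reduced their study to that of polynomials. No such reduction is available in higher dimension. There, Dinh and Sibony \cite{DS1} built the theory on the action of the averaging operator $\Lambda=d_t^{-1}f_*$ on plurisubharmonic (p.s.h.) functions. Their theorem extends results of Forn\ae ss--Sibony and of Briend--Duval \cite{BD1,BD2} on endomorphisms of projective space. The most economical account we know is \cite[Chapter 2]{DS2}, written for convex $V\subset\C^k$.

In both accounts, the hardest step is to construct many inverse branches of $f^n$ on a ball of fixed size. One slices the postcritical current by lines, builds branches on discs, and bounds their diameters by their areas. One then extends them to a ball by the theorem of Alexander and Sibony--Wong. Lelong numbers and Siu's theorem describe where this can be done. In \cite{DS1}, assertions 4(a), 4(c) and 4(d) all depend on this construction. That paper also uses Bedford--Taylor theory for assertion 3, and solves a $\ddc$-equation with estimates for 4(b) and for the stability of the PLB property.

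The proof below needs none of these tools. It rests on three observations.

First, let $\varphi$ be p.s.h.\ and put $M_n=\sup_V\Lambda^n\varphi$. By Harnack's inequality, the size of the negative function $\Lambda^n\varphi-M_n$ is at most a constant times $M_n-M_{n+1}$. \emph{These bounds telescope.} This gives $\mu$, assertion 3 and K-mixing at once (\S\ref{s:mu}). When $\mu$ is PLB, the same inequality gives exponential convergence (\S\ref{s:plb}).

Second, $\log\|(Df^n)^{-1}\|^2$ is, up to a bounded term, a p.s.h.\ function minus a Birkhoff sum of $\log J$. The submean inequality therefore turns an estimate for the volume measure into one for $\mu$. This proves 4(a) without constructing any branch (\S\ref{s:lyap}).

Third, since the convergence is exponential, 4(c) only requires branches on balls of radius $e^{-Tn}$. At that scale, \emph{Markov's inequality for the Jacobian and the inverse function theorem suffice} (\S\ref{s:exc}).

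The other ingredients have the following sources. The use of $\Lambda$ and of the maximum principle comes from \cite{DS1}, as do Lemma \ref{harnack}(3) and the geometric decay of $M_n-\int\varphi\dd\mu$; we reprove what we need. The upper bound for the entropy follows Gromov \cite{Gr}, with a Chern--Levine--Nirenberg integration by parts in place of the volume lemma of \cite{DS1}. Related comparisons of dynamical degrees appear in \cite{BDR}. Pham \cite{Ph} used the plurisubharmonicity of $\log\|\wedge^pDf^n\|$ to study exponents in families. Comparing a point with a very small ball is the strategy of \cite{FS,DS3}, where the comparison comes from local multiplicities and \L ojasiewicz inequalities. The Noetherian argument that ends \S\ref{s:exc} is of the kind used in \cite{DS3}. The passage from positive exponents to periodic points in \S\ref{s:per} is that of Briend and Duval \cite{BD1}. We add a count of the periodic points, intersecting graphs with the diagonal as in \cite{DS2,DNT}, which removes the counting hypothesis of \cite[Theorem 3.5.1]{DS1}. Perturbations are treated in \S\ref{s:pert}.

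Assertion 4(c) needs a comment. The November 2002 text of \cite{DS1}, whose numbering we use, claims convergence outside a proper analytic subset of $V$. Dinh and Sibony later pointed out that the exceptional set need not be totally invariant, and stated the result with its orbit \cite[\S2.3]{DS2}. Example \ref{ex} shows that the earlier claim fails. We determine the set of non-convergence exactly, so our result implies that claim for every map for which it is true.

\section{Plurisubharmonic functions}

This section contains no dynamics.

\subsection{Notation and classical results}

Let $k=\dim V$, and embed $V$ as a closed submanifold of some $\C^q$. Put $\Phi=|z|^2$, and normalize $\ddc$ so that $\omega=\ddc\Phi$ is the Euclidean K\"ahler form. Norms, balls $B(a,r)$ and the volume $m$ refer to the induced Riemannian metric on $V$. We write $m_{a,r}$ for the normalized volume of $B(a,r)$, and $\nu(\varphi)$ for $\int\varphi\dd\nu$. A p.s.h.\ function is not identically $-\infty$ on any component of its domain. Constants $C$ may change from line to line, but never depend on the time $n$.

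Besides textbook facts on Stein manifolds and analytic sets \cite{De} and on ergodic theory \cite{CFS,KH}, we use three classical results \cite{De,Ho}.

\emph{Compactness.} On a connected manifold, a sequence of p.s.h.\ functions $u_j\leq0$ either tends to $-\infty$ locally uniformly, or has a subsequence converging in $\Lloc$ to a p.s.h.\ function.

\emph{Hartogs' lemma.} If p.s.h.\ functions $u_j$ converge as distributions to a p.s.h.\ function $u$, then $\limsup\sup_Q(u_j-h)\leq\sup_Q(u-h)$ for $Q$ compact and $h$ continuous.

\emph{Lelong's inequality.} A closed $k$-dimensional complex submanifold of a Euclidean space has volume at least $\pi^k\epsilon^{2k}/k!$ in any ball of radius $\epsilon$ centered on it.

\subsection{Harnack inequalities}

For a p.s.h.\ function $u\leq0$ on $V$, put $[u]=-\sup_Uu$.

\begin{lemma}\label{harnack}
The following hold with constants independent of $u$.
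\begin{enumerate}
\item[\rm(1)] $\int_Q|u|\dd m\leq C_Q[u]$ for every compact $Q\subset V$.
\item[\rm(2)] $m_{a,r}(|u|)\leq C\log(1/r)\,[u]$ for all $a\in U$ and $0<r\leq1/2$.
\item[\rm(3)] $\nu(|u|)\leq C_\nu[u]$ for every PLB probability measure $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $[u]=0$, then $u=0$ by the maximum principle. So we may assume $[u]=1$, and (1) follows from compactness.

For (2), cover $\overline U$ by finitely many charts. It suffices to treat coordinate balls of radius $e^t$, for $t$ below a fixed $t_0$. The mean $h(t)$ of $u$ on such a ball centered at $a$ is convex and nonpositive for $t\leq t_0+1$. Hence $|h(t)|\leq(1+t_0-t)|h(t_0)|$ for $t\leq t_0$, and (1) bounds $|h(t_0)|$.

If (3) failed, there would be $u_j$ with $[u_j]=1$ and $\nu(|u_j|)\geq2^j$. By (1), $\sum2^{-j}u_j$ would be p.s.h., but it would not be $\nu$-integrable.
\end{proof}

\section{Polynomial-like maps}

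From now on, $f:U\to V$ is as in the abstract. We call such a map \emph{polynomial-like}.

\subsection{Definitions and first estimates}

Put $V_n=f^{-n}(V)$, so that $V_1=U$ and $V_{n+1}\Subset V_n$. The map $f^n:V_n\to V$ is a ramified covering of degree $d_t^n$. Its critical values form a proper analytic subset $X_n$ of $V$. For a function $\varphi$ on $U$ and $a\in V$, put
$$\Lambda\varphi(a)=\frac1{d_t}\sum_{f(x)=a}\varphi(x),$$
where preimages are counted with multiplicity. This operator preserves continuous, holomorphic and p.s.h.\ functions, and $\Lambda(\varphi\cdot\psi\circ f)=\psi\Lambda\varphi$. If $\nu$ is a probability measure on $V$, then $\nu_n=d_t^{-n}(f^n)^*\nu$ is the probability measure on $V_n$ defined by $\nu_n(\varphi)=\nu(\Lambda^n\varphi)$. For $\nu=\delta_a$ we denote it by $\mu_n^a$.

A \emph{branch} of $f^{-n}$ on a ball is a holomorphic map $g$ with $f^n\circ g=\mathrm{id}$. Distinct branches on the same ball have disjoint images.

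Let $J_n$ be the real Jacobian of $f^n$ for $m$. Put $J=J_1$ and $L_n=\|(Df^n)^{-1}\|$. Outside the critical set, singular values give
\begin{equation}\label{cramer}
L_n^2J_n=\|\wedge^{k-1}Df^n\|^2 .
\end{equation}
Since $Df$ is bounded on $V_2$, there is $A>1$ such that, for all $n\geq1$,
\begin{equation}\label{crude}
J_n\leq A^n\quad\text{and}\quad A^{-n}\leq L_n\leq A^nJ_n^{-1/2}\qquad\text{on }V_{n+1}.
\end{equation}
The next lemma is the inverse function theorem with its constants.

\begin{lemma}\label{ift}
If $A$ is large enough, the following holds for all $n\geq1$ and all $x\in V_{n+1}$ with $L=L_n(x)<\infty$. There is a branch $g$ of $f^{-n}$ on $B(f^n(x),A^{-n}L^{-2})$ with $g(f^n(x))=x$ and $\|Dg\|\leq AL$.
\end{lemma}

\begin{proof}
Use charts from a finite atlas of $\overline U$, centered at $x$ and $f^n(x)$. The map $f$ is Lipschitz near $\overline{V_2}$. So by Cauchy's estimates, there is a constant $b>1$ such that $f^n$ is defined on the ball of radius $b^{-n}$, with first and second derivatives bounded by $b^n$. Let $T=Df^n(0)$ and $\tau=\|T^{-1}\|\geq b^{-n}$. On the ball of radius $s=b^{-2n}/(2\tau)$ we have $\|T^{-1}Df^n-\mathrm{id}\|\leq1/2$. By the contraction principle, $f^n$ has an inverse on the ball of radius $s/(2\tau)$, with derivative at most $2\tau$. Finally, $\tau$ and $L$ are uniformly comparable.
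\end{proof}

The last preliminary is immediate when $V$ is an open subset of $\C^k$ with its usual metric.

\begin{lemma}\label{wedge}
For $0\leq p\leq k$ and $n\geq1$, there is a p.s.h.\ function $\psi_{p,n}$ on $V_n$ that differs from $\log\|\wedge^pDf^n\|^2$ by at most $C$. Moreover, $\log J$ is a difference of two p.s.h.\ functions on $U$, the second of which is finite.
\end{lemma}

\begin{proof}
Choose finitely many holomorphic vector fields $\xi_i$ on $V$ that span the tangent space at every point of $\overline U$. Put
$$\psi_{p,n}=\log\sum_{i_1<\dots<i_p}|Df^n(\xi_{i_1})\wedge\dots\wedge Df^n(\xi_{i_p})|^2,\qquad\psi_{0,n}=0.$$
The exterior products are holomorphic maps into $\wedge^p\C^q$, so $\psi_{p,n}$ is p.s.h. The bound follows from the compactness of $\overline U$, and $\log J=\psi_{k,1}-\psi_{k,0}$.
\end{proof}

\subsection{Equilibrium measure}\label{s:mu}

\begin{theorem}\label{t:mu}
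There is a probability measure $\mu$ on $\K$ such that $\nu_n\to\mu$ for every probability measure $\nu$ on $V$ that charges no pluripolar set. It satisfies $f^*\mu=d_t\mu$ and $f_*\mu=\mu$. It is K-mixing: for every $\varphi\in L^2(\mu)$,
$$\sup_{\|\psi\|_{L^2(\mu)}\leq1}|\mu(\varphi\cdot\psi\circ f^n)-\mu(\varphi)\mu(\psi)|\longrightarrow0.$$
Moreover, $\mu(\log J)\geq\log d_t$, and the same holds for the Jacobian relative to any volume form.
\end{theorem}

For $\varphi$ p.s.h.\ on $U$, we use throughout the notation
$$M_n=\sup_V\Lambda^n\varphi,\qquad u_n=\Lambda^n\varphi-M_n\leq0 .$$
The number $M_n$ is finite for $n\geq2$, and also for $n=1$ if $\varphi$ is bounded above. We only consider these values of $n$.

\begin{lemma}\label{tele}
We have $0\leq[u_n]\leq M_n-M_{n+1}$. If $c=\lim M_n$ is finite, then $\Lambda^n\varphi\to c$ outside a pluripolar set.
\end{lemma}

\begin{proof}
Every preimage lies in $U$, so $M_{n+1}\leq\sup_U\Lambda^n\varphi=M_n-[u_n]$. If $c$ is finite, then $\sum[u_n]<\infty$, and $\sum u_n$ is p.s.h.\ by Lemma \ref{harnack}(1). Wherever this sum is finite, $u_n\to0$.
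\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mu}]
Let $\varphi$ be smooth on $V$ and p.s.h.\ on $U$. It is bounded on $U$, so $c$ is finite, and $\nu_n(\varphi)\to c$ by dominated convergence. Every smooth function is a difference of two such functions: add and subtract a large multiple of $\Phi$. Hence $\nu_n$ converges to a probability measure $\mu$ on $\K$ that does not depend on $\nu$. Passing to the limit in $\nu_n(\Lambda\varphi)=\nu_{n+1}(\varphi)$ gives $\mu(\Lambda\varphi)=\mu(\varphi)$, that is, $f^*\mu=d_t\mu$. Invariance follows from $\Lambda(\psi\circ f)=\psi$.

The function $\Lambda^n\varphi-\mu(\varphi)$ has mean zero and is at most $M_n-\mu(\varphi)$. Therefore
\begin{equation}\label{L1}
\|\Lambda^n\varphi-\mu(\varphi)\|_{L^1(\mu)}\leq2\big(M_n-\mu(\varphi)\big).
\end{equation}
For $\varphi$ as above, $\mu(\varphi)=c$, so the right side tends to $0$. The functions $\Lambda^n\varphi$ are uniformly bounded, so $\Lambda^n\varphi\to\mu(\varphi)$ in $L^2(\mu)$. This extends to all $\varphi\in L^2(\mu)$ by density, because $|\Lambda\varphi|^2\leq\Lambda|\varphi|^2$. Since $\mu(\varphi\cdot\psi\circ f^n)=\mu(\psi\Lambda^n\varphi)$, the measure is K-mixing.

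Finally, let $\nu$ be the normalized restriction to $U$ of a volume form, and take Jacobians for this form. Then $\nu_n=d_t^{-n}J_n\,\nu|_{V_{n+1}}$, so $\nu_n(1/J_n)\leq d_t^{-n}$. The chain rule and Jensen's inequality give
$$\sum_{j=1}^n\nu_j(\log J)=\nu_n(\log J_n)\geq n\log d_t .$$
As $\log J$ is upper semicontinuous on $\overline{V_2}$, we get $\mu(\log J)\geq\limsup\nu_j(\log J)\geq\log d_t$.
\end{proof}

In particular, the critical set of $f^n$ is $\mu$-null. Since $f^*\mu=d_t\mu$, so is its image: $\mu(X_n)=0$.

\subsection{Entropy}

\begin{theorem}\label{t:ent}
We have $h_\mu(f)=h_{\rm top}(f|_\K)=\log d_t$.
\end{theorem}

Fix smooth functions $\chi_0,\dots,\chi_k$ with values in $[0,1]$ and compact support in $U$, such that $\chi_0=1$ near $\K$ and $\chi_{p+1}=1$ on $\supp\chi_p$. For $S$ smooth and p.s.h.\ on $V_{n+1}$, put
$$I_p(S)=\int(f^n)^*(\chi_p\omega^p)\wedge(\ddc S)^{k-p}.$$

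\begin{lemma}\label{stokes}
We have $I_k(S)\leq Cd_t^n$, and $I_p(S)\leq C\|S\|_\infty I_{p+1}(S)$ for $p<k$.
\end{lemma}

\begin{proof}
The first bound is a change of variables. For the second, Stokes' formula gives
$$I_p(S)=\int S\,(f^n)^*(\ddc\chi_p\wedge\omega^p)\wedge(\ddc S)^{k-p-1},$$
and $\pm\ddc\chi_p\leq C\chi_{p+1}\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ent}]
The map $F=(\mathrm{id},f,\dots,f^n)$ embeds $V_n$ as a closed submanifold of $\C^{q(n+1)}$. The function $S=|F|^2$ is at most $Cn$ on $V_{n+1}$, so $I_0(S)\leq Cn^kd_t^n$. Consider a subset of $\K$ whose orbits up to time $n$ are $2\epsilon$-separated in $\C^q$. The balls of radius $\epsilon$ around the corresponding points $F(x)$ are disjoint. For small $\epsilon$, we have $\chi_0\circ f^n=1$ on their preimages by $F$. By Lelong's inequality, each ball contributes at least $\pi^k\epsilon^{2k}$ to $I_0(S)$. So the subset has at most $C\epsilon^{-2k}n^kd_t^n$ points, and $h_{\rm top}\leq\log d_t$.

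Next, divide $f^{-1}(V\setminus X_1)$ into $d_t$ Borel sets $P_i$, each mapped bijectively onto $V\setminus X_1$. Since $\mu(X_1)=0$, we have $\Lambda1_{P_i}=1/d_t$ almost everywhere. Hence $\mu(P_i\cap f^{-1}(Q))=\mu(Q)/d_t$ for every Borel set $Q$. Every cylinder of length $n$ of this partition thus has measure $d_t^{-n}$, and $h_\mu\geq\log d_t$. We conclude by the variational inequality $h_\mu\leq h_{\rm top}$.
\end{proof}

\subsection{PLB measures and speed of mixing}\label{s:plb}

\begin{theorem}\label{t:plb}
Suppose that $\mu$ is PLB. There is $0<\theta<1$ such that every p.s.h.\ function $\varphi$ on $U$ is $\mu$-integrable and satisfies
\begin{equation}\label{decay}
[u_n]\leq M_n-\mu(\varphi),\qquad M_{n+1}-\mu(\varphi)\leq\theta\big(M_n-\mu(\varphi)\big).
\end{equation}
For $\varphi$ of class $\mathcal C^2$ and $\psi\in L^\infty(\mu)$, we have
$$|\mu(\varphi\cdot\psi\circ f^n)-\mu(\varphi)\mu(\psi)|\leq C\theta^n\|\varphi\|_{\mathcal C^2(U)}\|\psi\|_\infty .$$
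\end{theorem}

\begin{proof}
The number $\mu(\varphi)=\mu(\Lambda\varphi)$ is finite, and it is at most $M_n$ for every $n$. Lemmas \ref{harnack}(3) and \ref{tele} give a constant $C>1$ such that
$$M_n-\mu(\varphi)=\mu(|u_n|)\leq C[u_n]\leq C(M_n-M_{n+1}).$$
This proves \eqref{decay} with $\theta=1-1/C$. For the mixing estimate, write $\varphi$ as a difference of p.s.h.\ functions on $U$ bounded by $C\|\varphi\|_{\mathcal C^2(U)}$, and apply \eqref{L1} and \eqref{decay} to each.
\end{proof}

We record three consequences of \eqref{decay} and Lemma \ref{harnack}. For $n\geq2$, $a\in U$ and $r\leq1/2$,
\begin{align}
\int_U|\Lambda^n\varphi-\mu(\varphi)|\dd m&\leq C_\varphi\theta^n,\label{big}\\
m_{a,r}\big(|\Lambda^n\varphi-\mu(\varphi)|\big)&\leq C_\varphi\theta^n\log(1/r).\label{small}
\end{align}
By taking differences, these estimates also hold for smooth $\varphi$ and for $\varphi=\log J$. Now take $\varphi=\Phi$, and a cut-off function $\chi\geq0$ equal to $1$ on $U$. Then
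\begin{equation}\label{alpha}
\alpha_n:=\int_U\ddc\Lambda^n\Phi\wedge\omega^{k-1}\leq\int u_n\,\ddc\chi\wedge\omega^{k-1}\leq C\theta^n .
\end{equation}

\subsection{Lyapounov exponents}\label{s:lyap}

By \eqref{crude} and Theorem \ref{t:mu}, $\log L_n$ is $\mu$-integrable. So Oseledets' theorem applies, and the smallest exponent of $\mu$ is $-\lim\frac1n\mu(\log L_n)$.

\begin{theorem}\label{t:lyap}
If $\mu$ is PLB, then $2\mu(\log L_n)\leq\log\alpha_n+C$. In particular, every Lyapounov exponent is at least $\frac12\log(1/\theta)>0$.
\end{theorem}

\begin{proof}
Locally outside $X_n$, we have $\Lambda^n\Phi=d_t^{-n}\sum|g|^2$, where $g$ runs over the branches of $f^{-n}$. Taking the Laplacian gives $\int_U\Lambda^n(L_n^2)\dd m\leq C\alpha_n$. Put $\ell=\mu(\log J)$. The function
$$v_n=\Lambda^n\psi_{k-1,n}-n\ell-\log\alpha_n$$
is p.s.h.\ on $V$. By \eqref{cramer}, the chain rule and the inequality $\log t\leq t$, we have outside $X_n$
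$$v_n\leq C+\frac{\Lambda^n(L_n^2)}{\alpha_n}+\sum_{j=1}^n|\Lambda^j\log J-\ell| .$$
By \eqref{big}, the right side is bounded in $L^1(U,m)$. The submean inequality then gives $v_n\leq C$ on $\K$. On the other hand, \eqref{cramer} and $f^*\mu=d_t\mu$ give $\mu(v_n)\geq2\mu(\log L_n)-\log\alpha_n-C$. This proves the inequality, and \eqref{alpha} gives the last assertion.
\end{proof}

The dynamical degree $d_{k-1}$ of \cite{DS1} equals $d_t\limsup\alpha_n^{1/n}$. So we also recover the lower bound $\frac12\log(d_t/d_{k-1})$ found there.

\subsection{Exceptional set}\label{s:exc}

\begin{theorem}\label{t:exc}
Suppose that $\mu$ is PLB. There is a proper analytic subset $\E_0$ of $V$, with $f^{-1}(\E_0)\subset\E_0$, such that $\mu_n^a\to\mu$ if and only if $a$ lies outside $\E=\bigcup_{n\geq0}f^n(\E_0\cap V_n)$.
\end{theorem}

We measure the failure of convergence by
$$e(a)=\sup_\varphi\ \limsup_{n\to\infty}|\Lambda^n\varphi(a)-\mu(\varphi)|,$$
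where $\varphi$ runs over the smooth functions $V\to[0,1]$. Clearly $0\leq e\leq1$ and $e\leq\Lambda e$. Moreover, $e(a)=0$ if and only if $\mu_n^a\to\mu$.

\begin{lemma}\label{defect}
There is a constant $C_0$ such that $e\leq C_0\theta^N$ on $V\setminus X_N$ for all $N\geq1$.
\end{lemma}

\begin{proof}
Since $e\leq1$, we may assume that $N$ is large, so that $T:=\theta^{-N}>6\log A$. Since $e\leq\Lambda e$ and $f^{-1}(V\setminus X_N)\subset U\setminus X_{N-1}$, it suffices to treat a point $a\in U\setminus X_N$. Put $B_n=B(a,e^{-Tn})$, which lies in $U$ for large $n$. We have
$$\Lambda^n\log J_n=\Lambda^N\log J_N+\sum_{j=N+1}^n\Lambda^j\log J .$$
The first term is bounded near $a$. By \eqref{small} and $\mu(\log J)\geq0$, the mean of the sum on $B_n$ is at least $-C\theta^NTn=-Cn$. So for large $n$ there is a point $b\in B_n$ with
$$\Lambda^n\log J_n(b)\geq-C_1n,$$
where $C_1$ depends on neither $a$ nor $N$.

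On $f^{-n}(b)$, the function $n\log A-\log J_n$ is nonnegative and has mean at most $(C_1+\log A)n$. Put $C_2=2(C_1+\log A)$. By Markov's inequality, at least $(1-C_2\theta^N)d_t^n$ points $x\in f^{-n}(b)$ satisfy $J_n(x)\geq e^{-Tn/2}$. At these points, $L_n(x)\leq A^ne^{Tn/4}$ by \eqref{crude}. For each of them, Lemma \ref{ift} gives a branch $g$ on $B(b,A^{-3n}e^{-Tn/2})$. For large $n$ this ball contains $B_n$, and
$$\operatorname{diam}g(B_n)\leq2A^{n+1}e^{-3Tn/4}\longrightarrow0 .$$
Hence, for smooth $\varphi:V\to[0,1]$, the oscillation of $\Lambda^n\varphi$ on $B_n$ is at most $C_2\theta^N+o(1)$. By \eqref{small}, its mean on $B_n$ is $\mu(\varphi)+O(\theta^nTn)$, which tends to $\mu(\varphi)$. So $e(a)\leq C_2\theta^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exc}]
Put
$$E_{N,l}=\{a\in V:\ f^{-n}(a)\subset X_N\text{ for }0\leq n\leq l\},\qquad E_N=\bigcap_lE_{N,l}.$$
The set $E_{N,l}$ is analytic. Indeed, it is the common zero set of the functions $\Lambda^nh$, where $n\leq l$ and $h$ is holomorphic on $V$ and vanishes on $X_N$; to see this, apply Newton's identities to the powers of $h$. A decreasing sequence of analytic sets is stationary on compact sets. So $E_N$ is analytic, and $E_N\cap U=E_{N,l}\cap U$ for some $l=l(N)$. Clearly $f^{-1}(E_N)\subset E_N$.

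Fix $N_0$ with $C_0\theta^{N_0}<1$, and put $\E_0=E_{N_0}$. If $a\in E_N$, all the measures $\mu_n^a$ are carried by the closed $\mu$-null set $X_N$, so $e(a)=1$. Lemma \ref{defect} gives $E_N\subset X_{N_0}$. By backward invariance, $E_N\subset\E_0$ for every $N$.

If $a\in f^j(\E_0\cap V_j)$, then $\mu_n^a(\E_0)\geq d_t^{-j}$ for $n\geq j$. Since $\E_0$ is closed and $\mu$-null, $\mu_n^a$ does not tend to $\mu$.

Conversely, put $Y=U\setminus\E$ and $s=\sup_Ye$. Note that $f^{-1}(V\setminus\E)\subset Y$. Fix $N$ and let $l=l(N)$. A point $a\in Y$ is not in $E_{N,l}$, so there are $n\leq l$ and $x\in f^{-n}(a)\setminus X_N$. As $s-e\geq0$ on $Y$, we get
$$s-e(a)\geq\Lambda^n(s-e)(a)\geq d_t^{-l}\big(s-e(x)\big)\geq d_t^{-l}(s-C_0\theta^N).$$
The infimum of the left side over $Y$ is $0$. Hence $s\leq C_0\theta^N$ for every $N$, and $s=0$. Therefore $e\leq\Lambda e=0$ on $V\setminus\E$.
\end{proof}

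\subsection{Repelling periodic points}\label{s:per}

\begin{theorem}\label{t:per}
Suppose that $\mu$ is PLB. Let $R_n$ be the set of repelling fixed points of $f^n$ in $\supp\mu$. Then $d_t^{-n}\sum_{a\in R_n}\delta_a\to\mu$. The same holds for any larger set of fixed points of $f^n$, in particular for the set of all repelling ones.
\end{theorem}

A \emph{history} is a sequence $(x_0,x_1,\dots)$ in $\supp\mu$ with $f(x_{n+1})=x_n$. Let $\widehat\mu$ be the natural extension of $\mu$, that is, the probability measure on histories for which every $x_n$ has law $\mu$. Since $\mu$ is mixing, the shift is mixing for $\widehat\mu$ \cite{CFS}.

\begin{lemma}\label{hist}
For every $\epsilon>0$, there are $r>0$, a sequence $\eta_n\to0$ and a set $H$ of histories with $\widehat\mu(H)>1-\epsilon$, with the following property. For each history in $H$ and each $n$, there is a branch $g_n$ of $f^{-n}$ on $B(x_0,3r)$ with $g_n(x_0)=x_n$ and $\|Dg_n\|\leq\eta_n$.
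\end{lemma}

\begin{proof}
By Theorem \ref{t:lyap}, we can fix $p$ with $\mu(\log(AL_p))<0$. Put $\tau_j=AL_p(x_{jp})$. By Birkhoff's theorem, for almost every history, $\tau_1\cdots\tau_j$ decays exponentially and $\log\tau_j=o(j)$. So for small $r$ we have $B(x_0,3r)\subset U$ and
$$3r\,\tau_1\cdots\tau_{j-1}\leq A^{-p}\tau_j^{-2}\qquad\text{for all }j\geq1.$$
We can therefore compose successively the branches of $f^{-p}$ given by Lemma \ref{ift} at $x_p,x_{2p},\dots$. This defines $g_{jp}$ on $B(x_0,3r)$, with $\|Dg_{jp}\|\leq\tau_1\cdots\tau_j$. For $0<i<p$, put $g_{jp-i}=f^i\circ g_{jp}$. By Egorov's theorem, the radius and the decay are uniform on a set of measure greater than $1-\epsilon$.
\end{proof}

The next lemma only serves to show that the periodic points we construct are almost all of them.

\begin{lemma}\label{count}
The map $f^n$ has at most $(1+o(1))d_t^n$ fixed points.
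\end{lemma}

\begin{proof}
The fixed points form a compact analytic subset of $V$, hence a finite set. Let $\Theta$ be a Thom form of the diagonal of $V\times V$ \cite[\S6]{BT}. Choose its support so thin that $\chi_0(y)=1$ whenever $(x,y)\in\supp\Theta$ and $x$ is near $\K$. For large $n$, the graph $\Gamma_n$ of $f^n$ meets $\supp\Theta$ in a compact set. So $\int_{\Gamma_n}\Theta$ is the number of fixed points, counted with their positive multiplicities. Likewise, $\int_{\{x\}\times V}\Theta=1$ for $x\in\K$.

Write $\Theta=h(x,y)\,\omega(y)^k+\Theta'$, where every term of $\Theta'$ contains a differential in $x$ or $\bar x$. Theorem \ref{t:exc} and dominated convergence give
$$d_t^{-n}\int_{\Gamma_n}h\,\omega(y)^k=\int_V\mu_n^y\big(h(\cdot,y)\big)\,\omega(y)^k\longrightarrow\int_V\mu\big(h(\cdot,y)\big)\,\omega(y)^k=1 .$$
In finitely many charts, the $(k,k)$-part of $\Theta'$ is a combination, with bounded coefficients, of forms $\beta\wedge\bar\gamma$. Here $\beta$ and $\gamma$ are products of $k$ of the differentials $\mathrm dx_i,\mathrm dy_j$, and at least one of them contains some $\mathrm dx_i$. If $\beta$ contains exactly $p$ of the $\mathrm dy_j$, the integral of $|\beta\wedge\bar\beta|$ on $\Gamma_n\cap\supp\Theta$ is at most $CI_p(\Phi)$. By Lemma \ref{stokes}, $I_k(\Phi)\leq Cd_t^n$, and $I_p(\Phi)\leq CI_{k-1}(\Phi)\leq C\alpha_nd_t^n$ for $p<k$. The Cauchy--Schwarz inequality and \eqref{alpha} now give $|\int_{\Gamma_n}\Theta'|\leq C\theta^{n/2}d_t^n$.
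\end{proof}

\begin{proof}[Proof of Theorem \ref{t:per}]
By Lemma \ref{count}, it suffices to show that every limit value $\nu$ of $d_t^{-n}\sum_{a\in R_n}\delta_a$ satisfies $\nu\geq\mu$. Take $H$, $r$ and $\eta_n$ from Lemma \ref{hist}, and put $\mu_H(Q)=\widehat\mu(H\cap\{x_0\in Q\})$. Let $Q\subset\supp\mu$ be a compact set of diameter less than $r$ with $\mu(Q)>0$. Let $B$ be a ball of radius $2r$ centered on $Q$.

Consider the histories in $H$ with $x_0,x_n\in Q$, and let $G_n$ be the set of the corresponding branches $g=g_n|_B$. Such a branch maps $B$ into $B(x_n,3r\eta_n)$. For large $n$, it is a contraction of the closure of this small ball. Its fixed point $\lim_jg^j(x_n)$ is repelling for $f^n$, and it lies in $\supp\mu$ because this set is backward invariant. Distinct branches have disjoint images. So $R_n$ contains at least $\#G_n$ points within distance $3r\eta_n$ of $Q$.

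Since $f^*\mu=d_t\mu$, we have $\mu(g(Q))=d_t^{-n}\mu(Q)$ for $g\in G_n$. By mixing,
$$\#G_n\,d_t^{-n}\mu(Q)\geq\widehat\mu\big(H\cap\{x_0\in Q\}\cap\{x_n\in Q\}\big)\longrightarrow\mu_H(Q)\,\mu(Q).$$
Hence $\nu(Q)\geq\mu_H(Q)$. By inner regularity, $\nu\geq\mu_H$. Letting $\epsilon\to0$ gives $\nu\geq\mu$.
\end{proof}

\subsection{Perturbations}\label{s:pert}

\begin{theorem}\label{t:pert}
Suppose that $\mu$ is PLB. Let $f_j$ be polynomial-like maps of degree $d_t$ between open subsets of a manifold in which $V$ is open. Assume that $f_j\to f$ uniformly on compact subsets of $U$. Then the equilibrium measure of $f_j$ is PLB for large $j$.
\end{theorem}

Fix a connected open set $W$ with $\overline U\subset W\Subset V$, and a smooth probability measure $\lambda$ with compact support in $W$. Put
$$\rho(\varphi)=\sup_W\varphi-\lambda(\varphi),\qquad\F=\{v\text{ p.s.h.\ on }W:\ v\leq0,\ \lambda(v)\geq-1\}.$$
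The family $\F$ is compact in $\Lloc(W)$. The following criterion holds for any polynomial-like map.

\begin{lemma}\label{crit}
If $\rho(\Lambda^pv)\leq1/2$ for some $p\geq1$ and all $v\in\F$, then $\mu$ is PLB.
\end{lemma}

\begin{proof}
The measure $(f^p)^*\lambda$ is smooth with compact support in $W$, so $\lambda(\Lambda^pv)\geq-C$ on $\F$. Let $\varphi$ be p.s.h.\ on $V$. Unless $\varphi$ is constant on $W$, the function $(\varphi-\sup_W\varphi)/\rho(\varphi)$ belongs to $\F$. In either case,
$$\rho(\Lambda^p\varphi)\leq\rho(\varphi)/2,\qquad\lambda(\Lambda^p\varphi)\geq\lambda(\varphi)-C\rho(\varphi).$$
By iteration, $\lambda(\Lambda^{pn}\varphi)\geq\lambda(\varphi)-2C\rho(\varphi)$ for all $n$. Theorem \ref{t:mu} and upper semicontinuity give $\mu(\varphi)>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pert}]
For $v\in\F$, Lemma \ref{harnack}(3) gives
$$|\mu(v)|\leq C[\Lambda v]\leq C\int_U|\Lambda v|\dd m\leq C\int_{V_2}|v|\dd m\leq C.$$
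By \eqref{decay} and Lemma \ref{harnack}(1), we can then fix $p$ such that $\sup_V\Lambda^pv-\lambda(\Lambda^pv)\leq1/4$ for all $v\in\F$.

Choose a connected Stein open set $W'$ with $W\Subset W'\Subset V$. By Rouch\'e's theorem, for large $j$, every point of $W'$ has $d_t$ preimages under $f_j$, uniformly close to its preimages under $f$. So $f_j^{-1}(W')\subset U$. The restriction $f_j:f_j^{-1}(W')\to W'$ is polynomial-like and has the same equilibrium measure as $f_j$. Let $\Lambda_j$ be its averaging operator. We check that it satisfies Lemma \ref{crit} for large $j$.

Otherwise, along a subsequence, there are $v_j\to v$ in $\F$ with $\rho(\Lambda_j^pv_j)>1/2$. If $\beta$ is a test form of top degree on $W'$, then $(f_j^p)^*\beta\to(f^p)^*\beta$ uniformly, with supports in a fixed compact subset of $U$. Thus $\Lambda_j^pv_j\to\Lambda^pv$ as distributions on $W'$. Hartogs' lemma on $\overline W$ gives $\limsup\rho(\Lambda_j^pv_j)\leq1/4$, a contradiction.
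\end{proof}

This completes the proof of the theorem stated in the abstract.

\subsection{An example and a remark}

The following example is not used in the proof. It shows that the forward orbit in 4(c) cannot be replaced by an analytic set.

\begin{example}\label{ex}
Let $\D_r^2$ be the bidisc of radius $r$ in $\C^2$. Put
$$P(w)=c\,(e^{4\pi iw}-1),\qquad\iota(z,w)=\big(c(z+10w),P(w)\big),$$
where $c>0$ is so small that $\iota(\D_2^2)\subset\D_{1/2}^2$. The map $\iota$ is injective on $\D_2^2$: two points with the same image satisfy $w-w'\in\frac12\mathbb Z$ and $10|w-w'|<4$. Let $V=\D_1^2$ and $U=\iota(V)$, and define
$$f\big(\iota(z,w)\big)=(z^d,w^d).$$
This map is polynomial-like of degree $d_t=d^2$.

\emph{For large $d$, the measure $\mu$ is PLB.} We apply Lemma \ref{crit} with $p=1$ and $W=\D_{3/4}^2$. Take $\lambda$ supported in $\{1/4\leq|z|,|w|\leq1/2\}$ and invariant under rotations of each coordinate. By compactness, it suffices to show that $\rho(\Lambda v_d)\to0$ whenever $v_d\to v$ in $\F$ along a sequence $d\to\infty$. Let $\sigma$ be the Haar measure of the unit torus.

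By the maximum principle, $\sup_W\Lambda v_d\leq\Lambda v_d(a_d)$ for some $a_d$ on the torus $|z|=|w|=3/4$. This value is the mean of $v_d\circ\iota$ over the $d^2$ coordinatewise $d$-th roots of $a_d$. These roots equidistribute towards $\sigma$. So Hartogs' lemma, applied with continuous majorants of $v\circ\iota$, gives $\limsup\sup_W\Lambda v_d\leq\sigma(v\circ\iota)$.

On the other hand, the means of $v_d\circ\iota$ on the tori $\{|z|=e^s,|w|=e^t\}$ are convex in $(s,t)$. They converge to those of $v\circ\iota$ in $\Lloc$, hence locally uniformly. The number $\lambda(\Lambda v_d)$ is an average of such means with $s,t=O(1/d)$, so it tends to $\sigma(v\circ\iota)$. Thus $\rho(\Lambda v_d)\to0$.

\emph{For large $d$, no proper analytic subset of $V$ contains all the exceptional points.} Let $H_t=V\cap\{w=t\}$. For $|\zeta|<1$, every point of $H_{\zeta^d}$ has a preimage in $H_{P(\zeta)}$. Moreover, $f^{-1}(H_0)\subset H_0$. Let $P^{-1}$ be the local inverse of $P$ that fixes $0$, and put
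$$t_1=2^{-d},\qquad t_{j+1}=P^{-1}(t_j)^d .$$
For large $d$, this sequence is well defined and $0<|t_{j+1}|\leq|t_j|/2$. Since $P(1/2)=0$, every point $a\in H_{t_j}$ has a preimage of order $j$ in $H_0$. Hence $\mu_n^a(H_0)\geq d_t^{-j}$ for $n\geq j$. But $\mu(H_0)=0$, because $\log|w|$ is $\mu$-integrable. So $\mu_n^a$ does not tend to $\mu$. By the identity principle, the only analytic subset of $V$ that contains all the discs $H_{t_j}$ is $V$ itself.
\end{example}

\begin{remark}
The step of the 2002 text that fails here is \cite[Theorem 3.4.1]{DS1}. It asserts that the proportion of backward orbits of a point that remain in an analytic set $X$ is $0$ or $1$. For $X=H_0\cup H_{t_1}$ and a point of $H_{t_1}$, this proportion lies strictly between $0$ and $1$ when $d$ is large.
\end{remark}

\end{document}
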